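\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Inference for Refutable Incomplete Models\\ with Dependent Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inference in refutable models that are incomplete: a structure predicts a set of outcomes for each unit and does not say which one occurs. Robust Bayesian and moment inequality methods treat the data as i.i.d., which adds the assumption that units select their outcomes independently. We let each unit's selection depend arbitrarily on common signals and on the shocks of an unobserved reference group, and we determine how large these groups can be. If their average size is $o(\sqrt n)$, the limit laws of the sample moments and of the posterior are mixtures of the i.i.d.\ limit laws, so standard procedures need no correction. Inference that is efficient whenever a single inequality binds is possible if and only if the average size is $o(n)$. In random networks, uncorrected procedures remain valid for groups of size $o(n/\log n)$. All three orders are sharp. The leading example is an instrumental variable model with peer effects in take-up.

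\medskip\noindent\textit{JEL:} C11, C12, C31, C57
\end{abstract}

\section{Introduction}

When the data can reject an assumption, the econometrician may relax it by an amount $m$ and report the parameter values compatible with the relaxed model. Liao (2024) gives this practice a robust Bayesian foundation. That analysis covers complete models, in which a structure predicts one data distribution, and lists incomplete models as its first open problem. Entry games, interval-censored outcomes and treatment models with unrestricted take-up are all incomplete.

It is easy to define the posterior for such models. The difficulty is that it comes from an i.i.d.\ likelihood which the model does not imply. A model that is silent on which equilibrium a market plays is also silent on how that choice is related to events in other markets. Even when the structural shocks are i.i.d., the outcomes can be strongly dependent, and their frequencies need not converge.

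There are two established responses. Most of the literature assumes that selection is i.i.d. Its procedures gain power by discarding the moment inequalities that are slack in the sample. Epstein, Kaido and Seo (2016) leave selection unrestricted and use a critical value that treats every inequality as binding. The first response rests on an assumption about the very part of the model that the econometrician claims not to understand. The second gives up power. We ask how much dependence the first can tolerate, and when the second is necessary.

We let the outcome of unit $i$ be any selection that depends on arbitrary outside signals and on the shocks of a reference group $N_i$. We impose no mixing, stationarity or law of large numbers on the outcomes, and the econometrician does not observe the groups. Let $\bar k$ be their average size. There are three main results.
\begin{enumerate}
\item If $\bar k=o(\sqrt n)$, every limit law of the sample moments and their sample covariance is a mixture of i.i.d.\ limit laws (Theorem \ref{thm:mix}). Tests justified by the usual Gaussian calculation stay valid with no clustering or network correction. With finitely many outcomes, the robust Bayesian posterior behaves as it does under i.i.d.\ sampling. The order $\sqrt n$ cannot be improved.
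\item If $\bar k=o(n)$, moment selection is valid provided it discards only inequalities whose slack is of larger order than $\bar k/n$ (Theorem \ref{thm:gms}). The resulting test attains the i.i.d.\ power bound whenever one inequality binds. If $\bar k$ may be of order $n$, no valid test does so (Corollary \ref{cor:dich}).
\item The failures at order $\sqrt n$ use a few very well informed units. Without them, much denser networks are harmless. Theorem \ref{thm:mix} holds for every undirected network with maximal degree $o(n^{3/4})$, for spatial windows of size $o(n)$, and for random networks with degree $o(n/\log n)$. The order $n/\log n$ is also sharp (Theorem \ref{thm:conv}).
\end{enumerate}

To preview the argument, write the scaled sample moments as $S_n-U_n$. Here $S_n$ is a normalized sum of i.i.d.\ functions of the shocks, and $U_n\ge0$ is the slack created by selection. Under i.i.d.\ selection, $U_n$ acts like a fixed parameter. A random $U_n$ does no harm if it is independent of $S_n$. Harm arises when selection makes an inequality look slack exactly when the shocks happen to push a different one up. We show that a Laplace transform of $U_n$ is the probability that none of a collection of local events occurs. The correlation of this event with $S_n$ passes only through the shocks shared by \emph{all} the local events that do occur. Validity is therefore governed by the intersections of the reference groups.

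Throughout, the structural shocks are i.i.d.\ and the number of inequalities is fixed. Only the part of the model that is left unrestricted may be dependent.

\paragraph{Related Literature}
Masten and Poirier (2021), Andrews and Kwon (2024) and Liao (2024) study relaxations of refuted models. Bayesian inference on identified sets is developed by Kline and Tamer (2016), Giacomini and Kitagawa (2021) and, more recently, Tamer and Walker (2026). Ciliberto and Tamer (2009), Galichon and Henry (2011) and Beresteanu, Molchanov and Molinari (2011) derive moment inequalities for incomplete models. Tests that adapt to slack inequalities include Andrews and Soares (2010), Romano, Shaikh and Wolf (2014) and Cox and Shi (2023).

The closest work is Epstein, Kaido and Seo (2016). We take from it the idea of bounding observed moments by i.i.d.\ latent ones, and the warning that standard methods can fail under unrestricted selection. Kaido and Zhang (2019) show that least favorable pairs for testing one structure against another are product measures. Li and Henry (2022) give finite-sample tests. To our knowledge, neither the validity of slack-adaptive procedures under network-dependent selection nor the thresholds above have been established. Network-robust limit theory, such as Kojevnikov, Marmer and Song (2021), uses an observed network and decaying dependence to estimate a different variance. We need neither, and we keep the i.i.d.\ variance estimator.

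Lemma \ref{lem:key} is related to the influence bounds for Boolean functions in Boppana (1997) and Kane (2014). Its proof uses the characteristic function method of Tikhomirov (1980). Our subsequence arguments follow Andrews and Guggenberger (2009).

Section \ref{sec:ex} presents the leading example, Section \ref{sec:gen} the general theory and Section \ref{sec:app} further applications. Section \ref{sec:con} concludes. The proofs are in the appendices.

\section{A Leading Example with Peer Effects in Take-up}\label{sec:ex}

\subsection{The Potential Outcome Framework}

Each of $n$ individuals receives an encouragement $Z_i\in\{0,1\}$ by the toss of a fair coin. The binary potential outcomes $Y_i(d,z)$ are independent of $Z_i$. The shocks $\epsilon_i=(Z_i,(Y_i(d,z))_{d,z})$ are i.i.d.\ with law $G^s$. The model says nothing about take-up $D_i$, so all it predicts is
\[
X_i=(Y_i,D_i,Z_i)\in M(\epsilon_i)=\{(Y_i(d,Z_i),d,Z_i):d=0,1\}.
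\]
The parameter of interest is $\theta(s)=E[Y_i(1,Z_i)]$. The refutable assumption is exclusion, and we measure the deviation from it by
\[
m(s)=\Pr\big(Y_i(d,0)\ne Y_i(d,1)\text{ for some }d\big).
\]
For $\theta,m\in[0,1]$ and $z=0,1$, define
\begin{equation}\label{eq:ex}
\begin{split}
h_{1z}(X)&=\one\{Y=1,D=1,Z=z\}-\theta/2-m/4,\\
h_{0z}(X)&=\one\{Y=0,D=1,Z=z\}-(1-\theta)/2-m/4.
\end{split}
\end{equation}
If $\theta(s)=\theta$ and $m(s)\le m$, all four have nonpositive means. At $m=0$ they give the bounds of Manski (1990). These bounds cross when the instrumental inequality of Pearl (1995) fails for the treated.

\subsection{The Robust Bayesian and Frequentist Approaches}

Let $\Theta(F,m)$ be the set of values $\theta(s)$ over structures with $m(s)\le m$ that can generate the distribution $F$. A robust Bayesian places a prior on $F$, updates it with the multinomial likelihood, and evaluates a parameter value through the posterior probability that $\theta\in\Theta(F,m)$.

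A frequentist tests the four inequalities. She discards those whose sample mean is below $-\delta_n$, with $\delta_n=\sqrt{\log n/n}$, say. She then compares the largest remaining $t$-statistic with a Gaussian critical value, as described in Section \ref{sec:gms}. Let $CI_n(m)$ collect the values of $\theta$ that are not rejected at level $\alpha<1/2$.

Both calculations treat the $X_i$ as i.i.d. This is false as soon as a person's take-up responds to the encouragement or the prospects of her friends.

\subsection{When Peer Effects Matter}

Let $D_i$ be any function of outside signals and of $(\epsilon_r)_{r\in N_i}$.

\begin{prop}\label{prop:ex}
Fix $\eta\in(0,1/2)$.
\begin{enumerate}
\item[(a)] Suppose the average size of the groups $N_i$ is $o(\sqrt{n\log n})$, or the groups form an undirected network of maximal degree $o(n^{3/4})$. Then $CI_n(m)$ covers $\theta(s)$ with asymptotic probability at least $1-\alpha$. This holds uniformly over take-up rules and over structures with $m(s)\le m$ and $\theta(s)\in[\eta,1-\eta]$.
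\item[(b)] Suppose $k_n/\sqrt{n\log n}\to\infty$, $m(s)=0$ and $0<\theta(s)<1$. There are groups of average size at most $k_n$, and take-up rules, under which $CI_n(0)$ misses $\theta(s)$ with asymptotic probability at least $2\alpha-\alpha^2$.
\end{enumerate}
\end{prop}

In part (a), the i.i.d.\ standard error of a slack inequality can be too small by an unbounded factor. It does no damage, because an inequality can cause a rejection only if almost every individual makes the choice that keeps it binding. Its sample mean is then an i.i.d.\ average minus a small amount of slack. The work lies in showing that this slack carries no information about the average.

\section{A General Theory}\label{sec:gen}

\subsection{Definitions}

\begin{definition}
An incomplete structure $s=(G^s,M^s)$ consists of the law $G^s$ of the i.i.d.\ shocks $\epsilon_1,\dots,\epsilon_n$ and a correspondence $M^s$ that assigns to each shock a nonempty subset of the sample space $\mathcal X$. Its core $\mathcal C(s)$ is the set of laws of random variables $X$ with $X\in M^s(\epsilon)$ almost surely.
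\end{definition}

\begin{definition}
A network is a list of sets $N_i\subseteq\{1,\dots,n\}$ with $i\in N_i$. Its average degree is $\bar k=n^{-1}\sum_i|N_i|$. A selection on the network is a collection of measurable rules
\[
X_i=x_i\big((\epsilon_r)_{r\in N_i},\omega\big)\in M^s(\epsilon_i),\qquad i=1,\dots,n,
\]
where $\omega$ is any random element independent of the shocks.
\end{definition}

The element $\omega$ contains all public and private signals. The rules may differ across units in any way.

A hypothesis such as $\{\theta(s)=\theta,\ m(s)\le m\}$, with $\theta$ of any dimension, is tested through measurable functions $h=(h_1,\dots,h_J):\mathcal X\to[-1,1]^J$. We fix $J$ and a constant $\underline\sigma>0$.

\begin{assumption}\label{ass:null}
There is a measurable function $\bar h$ of the shock, with values in $[-1,1]^J$, such that for each $j$:
\begin{enumerate}
\item[(i)] $h_j(x)\le\bar h_j(\epsilon)$ for all $x\in M^s(\epsilon)$, and $E\bar h_j\le0$;
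\item[(ii)] $\Var(\bar h_j)\ge\underline\sigma^2$ or $E\bar h_j\le-\underline\sigma$.
\end{enumerate}
\end{assumption}

Part (i) says that the inequality holds whatever the selection. When $\mathcal X$ is finite, we can take $\bar h_j(\epsilon)=\max_{x\in M^s(\epsilon)}h_j(x)$, and (i) is then equivalent to $E_Fh_j\le0$ for all $F\in\mathcal C(s)$. Part (ii) is the usual nondegeneracy condition. Unless we say otherwise, the structure, the functions $h$, the network and the selection may all change with $n$. Our size bounds are therefore uniform.

Let $T_n=n^{-1/2}\sum_ih(X_i)$. Let $\hat\Sigma_n$ be the ordinary sample covariance matrix of the $h(X_i)$, with divisor $n$ and diagonal entries $\hat\sigma_j^2$.

\subsection{Thin Networks}

Let $\xi_1,\dots,\xi_n$ be independent random signs. For a nonempty set $I$ of units, define
\begin{equation}\label{eq:w}
w(I)=\min_{(N_i'):\,N_i'\supseteq N_i}\ E\max_{\emptyset\ne V\subseteq I}\Big|\sum_{r\in\bigcap_{i\in V}N_i'}\xi_r\Big|,
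\end{equation}
and put $w(\emptyset)=0$. This is the largest noise that one can find in an intersection of reference groups. The minimum over enlargements is natural, since a selection on a network is also a selection on any larger network. Let $W(p)=Ew(I)$, where $I$ contains each unit independently with probability $\min\{p,1\}$. The function $W$ is nondecreasing.

\begin{definition}
Let $n^{-1/2}\le\delta_n\le1$. A sequence of networks is thin at resolution $\delta_n$ if $W(L/(n\delta_n))=o(\sqrt n)$ for every $L>0$. It is thin if it is thin at resolution $n^{-1/2}$.
\end{definition}

A thin sequence is thin at every resolution.

\begin{prop}\label{prop:thin}
\begin{enumerate}
\item[(a)] Networks with $\bar k=o(n\delta_n)$ are thin at resolution $\delta_n$. In particular, networks with $\bar k=o(\sqrt n)$ are thin.
\item[(b)] Suppose every group has at most $k$ members and every unit belongs to at most $d$ groups. The networks are thin if $k\log n=o(n)$ and $kd=o(n^{3/2})$. This covers all undirected networks with maximal degree $o(n^{3/4})$.
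\item[(c)] Suppose each $r\ne i$ belongs to $N_i$ independently with probability $q_n$, and $q_n\log n\to0$. Then $W(1)/\sqrt n\to0$ in probability.
\item[(d)] Suppose the units occupy the lattice $\{1,\dots,\ell\}^D$, with $D$ fixed, and $N_i$ lies within distance $\rho=o(\ell)$ of $i$. Then the networks are thin.
\end{enumerate}
\end{prop}

\subsection{Equivalence to Independent Sampling}

For $u\in[0,\infty]^J$ and a covariance matrix $\Sigma$, let $Q_{u,\Sigma}$ be the law of $(\zeta-u,\Sigma)$, where $\zeta\sim N(0,\Sigma)$. The first component takes values in $[-\infty,\infty)^J$. By the Lindeberg theorem, $Q_{u,\Sigma}$ is the limit law of $(T_n,\hat\Sigma_n)$ under i.i.d.\ sampling from distributions $F_n$ with $-\sqrt nE_{F_n}h\to u$ and $\Var_{F_n}(h)\to\Sigma$. Let $\mathcal A$ be the set of pairs $(u,\Sigma)$ such that $\Sigma_{jj}\le1$ for all $j$, and $\Sigma_{jj}\ge\underline\sigma^2$ whenever $u_j<\infty$.

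\begin{thm}\label{thm:mix}
Let Assumption \ref{ass:null} hold and let the networks be thin. For any selections, every subsequence has a further subsequence along which the law of $(T_n,\hat\Sigma_n)$ converges weakly to
\[
\int_{\mathcal A}Q_{u,\Sigma}\,d\nu(u,\Sigma)
\]
for some probability measure $\nu$. Consequently, for every closed rejection region $R$,
\begin{equation}\label{eq:size}
\limsup_{n\to\infty}\Pr\big((T_n,\hat\Sigma_n)\in R\big)\le\sup_{(u,\Sigma)\in\mathcal A}Q_{u,\Sigma}(R).
\end{equation}
\end{thm}

The right side of \eqref{eq:size} is the quantity one computes to establish uniform size control with i.i.d.\ data. That calculation therefore also establishes size control under every selection on every thin network.

\subsection{Characterization of the Posterior}

Let $\mathcal X$ be finite and let the prior on $F$ be a fixed Dirichlet distribution. Let $\pi_{F|\bm X_n}$ be the posterior computed from the multinomial likelihood.

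Suppose the admissible laws of $\epsilon$ form a polytope on which $\theta$ and $m$ are linear, and $M^s$ does not depend on $s$, as in Section \ref{sec:ex}. Then for $m\ge m(s)$, the event $\{F:\theta(s)\in\Theta(F,m)\}$ is a polyhedron that contains $\mathcal C(s)$. The next result applies to any such polyhedron. Inequalities that hold on the whole simplex are omitted from its description.

\begin{prop}\label{prop:bayes}
Fix $s$ and $K=\{F:E_Fh_j\le0,\ j\le J\}\supseteq\mathcal C(s)$. Suppose $\bar h_j(\epsilon)=\max_{x\in M^s(\epsilon)}h_j(x)$ satisfies Assumption \ref{ass:null}(ii). Put $\Lambda_n=\pi_{F|\bm X_n}(K)$. For any selections on thin networks, there are random distributions $\bar F_n\in\mathcal C(s)$ such that, for every continuous $f$ on $[0,1]$,
\[
Ef(\Lambda_n)-E\,\ell_{n,f}(\bar F_n)\to0.
\]
Here $\ell_{n,f}(F)$ is the expectation of $f(\Lambda_n)$ under i.i.d.\ sampling from $F$. If no point of $\mathcal C(s)$ makes two of the inequalities bind, then $\limsup_n\Pr(\Lambda_n\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.
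\end{prop}

The posterior behaves as though nature had first drawn a distribution from the core and then sampled from it independently. Where several inequalities bind, credible sets can undercover even with i.i.d.\ data (Kitagawa, Montiel Olea, Payne and Velez, 2020). Proposition \ref{prop:bayes} shows that dependence on a thin network adds no new distortion. The test in the next subsection is valid at such points too.

\subsection{Moment Selection in Denser Networks}\label{sec:gms}

Fix $\alpha<1/2$. For $B\subseteq\{1,\dots,J\}$, let $c(B,\Sigma)$ be the smallest $c\ge0$ such that
\[
\Pr\big(\zeta_j\le c\,\Sigma_{jj}^{1/2}\text{ for all }j\in B\big)\ge1-\alpha,\qquad\zeta\sim N(0,\Sigma).
\]
We use the following version of the test of Andrews and Soares (2010). Let $\hat B=\{j:T_{nj}/\sqrt n\ge-\delta_n\}$, and
\begin{equation}\label{eq:gms}
\text{reject if }T_{nj}>c(\hat B,\hat\Sigma_n)\,\hat\sigma_j\text{ for some }j\in\hat B.
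\end{equation}

\begin{thm}\label{thm:gms}
Let Assumption \ref{ass:null} hold, let $\delta_n\to0$ and let $\sqrt n\delta_n\to\infty$. Suppose the networks are thin at resolution $\delta_n$, which is the case if $\bar k=o(n\delta_n)$. Then for any selections, the limit superior of the rejection probability of \eqref{eq:gms} is at most $\alpha$.
\end{thm}

The tuning parameter thus has an economic meaning: $n\delta_n$ is the order of the average group size that the test can tolerate. Inverting the test over $(\theta,m)$ gives a joint confidence set for the parameter and the deviation from the refutable assumption.

\subsection{Sharpness of the Thresholds}

The converse holds in any model with at least two inequalities that selection can relax separately.

\begin{assumption}\label{ass:sep}
The structure $s$ and the functions $h,\bar h$ are fixed and satisfy Assumption \ref{ass:null}. For some $2\le J_0\le J$, the vector $(\bar h_j)_{j\le J_0}$ has mean zero and a nonsingular covariance matrix $\Omega_0$, with diagonal entries $\sigma_j^2$. There are measurable rules $x^0(\epsilon),\dots,x^{J_0}(\epsilon)\in M^s(\epsilon)$ such that:
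\begin{enumerate}
\item[(i)] $h_j(x^l(\epsilon))=\bar h_j(\epsilon)$ whenever $j\le J_0$ and $l\ne j$;
\item[(ii)] $Eh_j(x^l(\epsilon))<0$ whenever $l=j$ or $j>J_0$.
\end{enumerate}
\end{assumption}

For $j\le J_0$, let $F_j^\delta$ be the law of an outcome that follows $x^0$ with probability $1-\delta$. With the remaining probability it follows $x^l$, where $l$ is uniform on $\{1,\dots,J_0\}\setminus\{j\}$. Under $F_j^\delta$, only inequality $j$ binds, and the others have slack of order at least $\delta$.

Let $\varphi_n\in\{0,1\}$ be any test that does not use the network. We say that it \emph{uses the critical value $c$ at resolution $\delta_n$} if, for each $j\le J_0$,
\[
\Pr(\varphi_n=0,\ T_{nj}>c\sigma_j)\to0\quad\text{under i.i.d.\ sampling from }F_j^{\delta_n}.
\]
Let $\Sigma^0$ be the covariance matrix of $h(x^0(\epsilon))$. We say that a fixed region $R$ \emph{uses the critical value $c$} if its interior contains every point $(t,\Sigma^0)$ with $t_j>c\sigma_j$ for one $j\le J_0$ and $t_l=-\infty$ for all $l\ne j$. Finally, put
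\[
\alpha^*(c)=\Pr\Big(\max_{j\le J_0}\zeta_j/\sigma_j>c\Big),\qquad\zeta\sim N(0,\Omega_0).
\]

\begin{thm}\label{thm:conv}
Let Assumption \ref{ass:sep} hold.
\begin{enumerate}
\item[(a)] Suppose $\varphi_n$ uses the critical value $c$ at a resolution $\delta_n\le1$ with $n\delta_n\to\infty$. There are networks with $\bar k\le1+2n\delta_n$, and selections on them, under which $\liminf_nE\varphi_n\ge\alpha^*(c)$.
\item[(b)] Suppose $R$ uses the critical value $c$. Draw the network as in Proposition \ref{prop:thin}(c), but with $q_n\log n\to\infty$. There are selections on it under which the rejection probability, conditional on the network, is at least $\alpha^*(c)-o_p(1)$.
\end{enumerate}
\end{thm}

Beyond the thresholds, validity requires $\alpha^*(c)\le\alpha$. The test must then act as if all $J_0$ inequalities were binding, even when all but one appear slack. This is the kind of critical value used by Epstein, Kaido and Seo (2016).

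A region that uses the critical value $c$ does so at every resolution with $\delta_n\to0$ and $\sqrt n\delta_n\to\infty$. Part (a) therefore shows that the order $\sqrt n$ for the average degree in Theorem \ref{thm:mix} is sharp. The test \eqref{eq:gms} uses the normal quantile $z_{1-\alpha}$ at every resolution of larger order than its threshold, and $\alpha^*(z_{1-\alpha})>\alpha$. So the order $n\delta_n$ in Theorem \ref{thm:gms} is sharp as well. Part (b) and Proposition \ref{prop:thin}(c) place the threshold for random networks at degree $n/\log n$.

Consider a fixed $F$ at which exactly one inequality $j$ binds, with variance $\sigma^2>0$, and the others are strictly slack. The Neyman--Pearson bound on asymptotic power against $(1+th_j/\sqrt n)\,dF$ is $\Phi(t\sigma-z_{1-\alpha})$. We call a test \emph{efficient} if it attains this bound under i.i.d.\ sampling for all such $F$ and all $t>0$.

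\begin{cor}\label{cor:dich}
Let $k_n\ge1$ and fix $h$. Consider tests of Assumption \ref{ass:null} that have asymptotic size at most $\alpha$ over all networks with $\bar k\le k_n$ and all selections on them. If $k_n=o(n)$, one of these tests is efficient. If $k_n\ne o(n)$ and some structure satisfies Assumption \ref{ass:sep}, none is.
\end{cor}

\section{Additional Applications}\label{sec:app}

\subsection{Discrete Games and Intersection Bounds}

In a discrete game, let $\Gamma(\epsilon)$ be the set of equilibria and $Y$ the observed action profile. Let the shock include covariates $C$, which may be continuous. Write $v(A|C)=\Pr(\Gamma(\epsilon)\cap A\ne\emptyset\mid C)$ for a set $A$ of profiles. For any instrument function $g$ with values in $[0,1]$, Assumption \ref{ass:null}(i) holds with
\[
h=\big(\one\{Y\in A\}-v(A|C)\big)g(C),\qquad
\bar h=\big(\one\{\Gamma(\epsilon)\cap A\ne\emptyset\}-v(A|C)\big)g(C).
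\]
To relax equilibrium play, let $\Gamma$ be the set of all profiles with probability $m$. Our results then allow firms to coordinate their choice of equilibrium across many markets.

With interval data, let $\underline Y\le Y\le\overline Y$ be bounded, and let the shock be $(Y,Z)$. Relax mean independence to $|E[Y|Z]-\theta|\le m$. After rescaling, Assumption \ref{ass:null}(i) holds with $h=(\underline Y-\theta-m)g(Z)$ and $\bar h=(Y-\theta-m)g(Z)$, and symmetrically for the upper endpoint. Here it is the censoring that may be dependent across units.

\subsection{Endogenous Reference Groups}

In models of contagion, the set of shocks that matter for unit $i$ depends on the shocks themselves. Suppose that, given $\omega$, the outcome $X_i$ is found by inspecting shocks one at a time, starting with $\epsilon_i$. The next shock to inspect, and the decision to stop, may depend on the values already seen. Let $\bar k$ now be the expected number of inspected shocks, averaged over units.

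\begin{prop}\label{prop:endo}
For such selections, the conclusions of Theorem \ref{thm:mix} and Proposition \ref{prop:bayes} hold if $\bar k=o(\sqrt n)$. The conclusion of Theorem \ref{thm:gms} holds if $\bar k=o(n\delta_n)$.
\end{prop}

\section{Conclusion}\label{sec:con}

Inference in incomplete models does not require independent selection. It requires that too few units know enough about the aggregate shock to coordinate on it. Standard procedures tolerate reference groups of average size $o(\sqrt n)$, and much larger groups when no unit is unusually well informed. A wider moment selection threshold extends efficient inference to average size $o(n)$, and no procedure goes further.

Several questions remain. For the worst undirected network of a given maximal degree, our results leave a gap between $n^{3/4}$ and the order $n/\log n$ found for random networks. We have not treated a growing number of inequalities. Our posterior result covers finitely many outcomes, and we do not prove a Bernstein--von Mises theorem for nonparametric priors on $F$.

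\appendix

\section{Proofs for Results in Section \ref{sec:ex}}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Define $\bar h_{yz}$ by replacing the indicator in \eqref{eq:ex} with $\one\{Y(1,z)=y,Z=z\}$. Since $|EY(1,z)-\theta(s)|\le m(s)/2$, Assumption \ref{ass:null}(i) holds at $\theta=\theta(s)$. Let $\pi\le1/2$ be the mean of this indicator. If $\pi\le\eta/4$, then $E\bar h_{yz}\le-\eta/4$. Otherwise the variance is at least $\eta/8$. So (ii) holds with $\underline\sigma=\eta/4$. Part (a) follows from Theorem \ref{thm:gms} and Proposition \ref{prop:thin}.

For (b), list $h_{10}$ and $h_{11}$ first and take $J_0=2$. Let $x^0$ set $D=Y(1,Z)$, and let the rule that relaxes $h_{1z}$ set $D=Y(1,Z)\one\{Z\ne z\}$. Under these rules $h_{0z}=-(1-\theta)/2<0$. The functions $\bar h_{10}$ and $\bar h_{11}$ are centered indicators of disjoint events, each of probability $\theta/2<1/2$. Their covariance matrix is therefore nonsingular, with negative correlation. Hence Assumption \ref{ass:sep} holds, and Slepian's inequality gives $\alpha^*(z_{1-\alpha})\ge1-(1-\alpha)^2$. Apply Theorem \ref{thm:conv}(a) at a resolution $\delta_n'\to0$ with $\delta_n'/\delta_n\to\infty$ and $1+2n\delta_n'\le k_n$.
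\end{proof}

\section{Proofs of Results in Section \ref{sec:gen}}

We write $N_V=\bigcap_{i\in V}N_i$. We will use the maximal inequality
\begin{equation}\label{eq:max}
E\max_{A\in\mathcal K}\Big|\sum_{r\in A}\xi_r\Big|\le\sqrt{2k\log(2|\mathcal K|)},
\end{equation}
valid for any family $\mathcal K$ of sets of size at most $k$.

\subsection{Two Lemmas}

\begin{lem}\label{lem:key}
Let $g_r=g(\epsilon_r)$ have mean zero and variance $\sigma^2$, with $|g|\le b$, and put $S=n^{-1/2}\sum_rg_r$. For each $i$ in a fixed set $I$, let $A_i$ be an event determined by $(\epsilon_r)_{r\in N_i}$. Let $H$ be the indicator that no $A_i$ occurs. Then
\[
\big|E[He^{\ii S}]-e^{-\sigma^2/2}EH\big|\le C\,\frac{1+w(I)}{\sqrt n},
\]
where $C$ depends only on $b$.
\end{lem}

\begin{proof}
Replace the $N_i$ by the enlargement that attains the minimum in \eqref{eq:w}, and write $w=w(I)$. Let $V$ be the random set of $i\in I$ for which $A_i$ occurs. Let $H_r$ be the indicator that no $A_i$ with $r\notin N_i$ occurs. Then $H_r$ does not depend on $\epsilon_r$, and
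\begin{equation}\label{eq:id}
H_r-H=\one\{V\ne\emptyset,\ r\in N_V\}.
\end{equation}
Indeed, if $V$ is empty, both indicators equal one. Otherwise $H=0$, and $H_r=1$ exactly when $r\in N_i$ for every $i\in V$.

Put $\psi(t)=E[He^{\ii tS}]$ for $0\le t\le1$. By \eqref{eq:id},
\begin{equation}\label{eq:ode}
\psi'(t)=\frac{\ii}{\sqrt n}\sum_rE\big[g_rH_re^{\ii tS}\big]
-\frac{\ii}{\sqrt n}E\Big[e^{\ii tS}\one\{V\ne\emptyset\}\sum_{r\in N_V}g_r\Big].
\end{equation}
By symmetrization and the contraction principle,
\[
E\max_{\emptyset\ne V'\subseteq I}\Big|\sum_{r\in N_{V'}}g_r\Big|\le2bw.
\]
The second term of \eqref{eq:ode} therefore has modulus at most $2bw/\sqrt n$.

For the first term, let $S_{-r}=S-g_r/\sqrt n$. The pair $(H_r,S_{-r})$ is independent of $\epsilon_r$, so
\[
E\big[g_rH_re^{\ii tS}\big]=E\big[H_re^{\ii tS_{-r}}\big]\,E\big[g_re^{\ii tg_r/\sqrt n}\big].
\]
The last factor is $\ii t\sigma^2/\sqrt n+O(1/n)$. The preceding factor differs from $\psi(t)$ by at most $E(H_r-H)+b/\sqrt n$. Let $k=\max_{i\in I}|N_i|$, with $k=0$ if $I$ is empty. Khintchine's inequality gives $w\ge\sqrt{k/3}$. Hence, by \eqref{eq:id},
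\[
\frac1n\sum_r(H_r-H)\le\frac kn\le\sqrt{\frac kn}\le\frac{\sqrt3\,w}{\sqrt n}.
\]
Combining these bounds gives $\psi'(t)=-t\sigma^2\psi(t)+O((1+w)/\sqrt n)$, with a constant that depends only on $b$. Multiply by $e^{t^2\sigma^2/2}$ and integrate over $[0,1]$.
\end{proof}

Define
\[
S_n=n^{-1/2}\sum_i\big(\bar h(\epsilon_i)-E\bar h\big),\qquad\Omega_n=\Var(\bar h(\epsilon_1)).
\]

\begin{lem}\label{lem:dec}
Let the networks be thin at resolution $\delta_n$, and fix an integer $d$. Let $\Delta_i\in[0,2]^d$ be a function of $((\epsilon_r)_{r\in N_i},\omega)$, and let $a_n\in[0,\infty)^d$ be nonrandom. Put
\[
D_n=a_n+(n\delta_n)^{-1}\sum_i\Delta_i.
\]
Suppose $\Omega_n\to\Omega$ and $(S_n,D_n)$ converges weakly to $(S,D)$ in $\mathbb R^J\times[0,\infty]^d$. Then $S\sim N(0,\Omega)$, and $S$ is independent of $D$.
\end{lem}

\begin{proof}
Fix $t\in\mathbb R^J$ and $\lambda\in[0,\infty)^d$. Put $p=(1+2\|\lambda\|_1)/(n\delta_n)$, which is below one for large $n$. Put $\pi_i=1-\exp\{-\lambda'\Delta_i/(n\delta_n)\}$, so that $\pi_i\le p$.

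Independently of everything else, draw a set $I$ that contains each unit independently with probability $p$, and draw independent uniform variables $v_i$ on $[0,1]$. For $i\in I$, let $A_i=\{v_i\le\pi_i/p\}$, and let $H$ be the indicator that no $A_i$ occurs. Then
\[
E[H\mid\epsilon_1,\dots,\epsilon_n,\omega]=\prod_i(1-\pi_i)=e^{-\lambda'(D_n-a_n)}.
\]
Given $(I,v,\omega)$, the shocks are still i.i.d., and $A_i$ is determined by those in $N_i$. Apply Lemma \ref{lem:key} conditionally, with $g=t'(\bar h-E\bar h)$. Taking expectations and multiplying by $e^{-\lambda'a_n}\le1$ gives
\begin{equation}\label{eq:fact}
\Big|E\big[e^{-\lambda'D_n}e^{\ii t'S_n}\big]-e^{-t'\Omega_nt/2}\,Ee^{-\lambda'D_n}\Big|\le C\,\frac{1+W(p)}{\sqrt n}\to0.
\end{equation}
With the convention $0\cdot\infty=0$, the functions $x\mapsto e^{-\lambda'x}$ are continuous on the compact space $[0,\infty]^d$. Their span is an algebra that contains the constants and separates points. By the Stone--Weierstrass theorem, $E[f(D)e^{\ii t'S}]=e^{-t'\Omega t/2}Ef(D)$ for every continuous $f$. This proves both claims.
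\end{proof}

\subsection{Proof of Proposition \ref{prop:thin}}

\begin{proof}
(a) Enlarge every $N_i$ with $i\in I$ to $\bigcup_{i\in I}N_i$. Then $w(I)\le(\sum_{i\in I}|N_i|)^{1/2}$, so $W(p)\le\sqrt{pn\bar k}$. At $p=L/(n\delta_n)$ this equals $\sqrt{L\bar k/\delta_n}=o(\sqrt n)$.

(b) Let $d_I=\max_r|\{i\in I:r\in N_i\}|$. If $N_V$ contains some $r$, then $V\subseteq\{i\in I:r\in N_i\}$. So at most $n2^{d_I}$ sets $V$ have a nonempty intersection. The binomial moment generating function gives $Ed_I\le\log n+(e-1)pd$. By \eqref{eq:max} and Jensen's inequality,
\[
W(p)\le C\sqrt{k(\log n+pd)}.
\]
At $p=L/\sqrt n$ this is $o(\sqrt n)$.

(c) We may assume $q=q_n\le1/2$. If $|V|=v$, then $|N_V|$ is stochastically at most $v$ plus a binomial $(n,q^v)$ variable. By Bernstein's inequality, this binomial exceeds $2nq^v+8v\log n$ with probability at most $n^{-3v}$. A union bound shows that, with probability tending to one,
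\[
|N_V|\le2nq^{|V|}+9|V|\log n\quad\text{for all }V\ne\emptyset.
\]
Let $v_0=\lceil\log_2n\rceil$. On this event, every intersection of $v_0$ or more groups has at most $C\log^2n$ members. Applying \eqref{eq:max} for each $v\le v_0$ gives
\[
W(1)\le\sum_{v=1}^{v_0}\sqrt{2(2nq^v+9v\log n)\log(2n^v)}+C\log^2n
\le C\big(\sqrt{nq\log n}+\log^3n\big).
\]

(d) Take $\rho$ to be a positive integer, and partition the lattice into $\lceil\ell/\rho\rceil^D$ boxes by a grid of mesh $\rho$. Enlarge $N_i$ to the union of the box containing $i$ and the adjacent boxes. Every intersection is now a union of at most $3^D$ boxes. By \eqref{eq:max},
\[
W(1)\le3^D\sqrt{2\rho^D\log(2\lceil\ell/\rho\rceil^D)}=o(\ell^{D/2})=o(\sqrt n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}}

\begin{proof}
Put $\Delta_i=\bar h(\epsilon_i)-h(X_i)\in[0,2]^J$ and
\[
U_n=-\sqrt n\,E\bar h+n^{-1/2}\sum_i\Delta_i.
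\]
Both terms are nonnegative, and $T_n=S_n-U_n$. Let $\bar\Sigma_n$ be the sample covariance matrix of the $\bar h(\epsilon_i)$. Then $\bar\Sigma_n-\Omega_n\to0$ in probability. Because all the functions are bounded by one,
\begin{equation}\label{eq:cov}
|\hat\Sigma_{n,jl}-\bar\Sigma_{n,jl}|\le\frac2n\sum_i(\Delta_{ij}+\Delta_{il})\le\frac{2(U_{nj}+U_{nl})}{\sqrt n}.
\end{equation}

Apply Lemma \ref{lem:dec} with $\delta_n=n^{-1/2}$. Let $D_n$ consist of $U_n$ and the sample averages of all the functions $1+h_j$ and $1+h_jh_l$. These averages have the required form, with summands $\delta_n(1+h_j(X_i))$ and $\delta_n(1+h_j(X_i)h_l(X_i))$. The matrix $\hat\Sigma_n$ is a continuous function of them.

By compactness and the tightness of $S_n$, we can pass to a subsequence along which $\Omega_n\to\Omega$ and $(S_n,D_n)$ converges weakly. Then $(S_n,U_n,\hat\Sigma_n,\bar\Sigma_n)$ converges weakly to some $(S,U,\Sigma,\Omega)$, where $S\sim N(0,\Omega)$ is independent of $(U,\Sigma)$. By Skorokhod's theorem we may take the convergence to be almost sure.

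Let $B=\{j:U_j<\infty\}$. By \eqref{eq:cov}, $\Sigma_{jl}=\Omega_{jl}$ for $j,l\in B$. For $j\in B$ we have $|E\bar h_j|\le U_{nj}/\sqrt n\to0$, so Assumption \ref{ass:null}(ii) gives $\Omega_{jj}\ge\underline\sigma^2$. Thus $(U,\Sigma)\in\mathcal A$.

Conditional on $(U,\Sigma)$, the coordinates of $S$ in $B$ are centered Gaussian with covariance $(\Sigma_{jl})_{j,l\in B}$. The other coordinates of $S-U$ equal $-\infty$. So the conditional law of $(S-U,\Sigma)$ is $Q_{U,\Sigma}$, and we take $\nu$ to be the law of $(U,\Sigma)$. The portmanteau theorem, along a subsequence that attains the limit superior, gives \eqref{eq:size}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bayes}}

\begin{proof}
\textit{Step 1. The posterior as a function of the data.} Let $\hat F_n$ be the empirical distribution and $F^*$ a posterior draw. Represent the Dirichlet vector by independent gamma variables. The central limit theorem then shows that, along any data sequence with $\hat F_n\to F$, the vector $\sqrt n(F^*-\hat F_n)$ converges weakly to $N(0,\operatorname{diag}(F)-FF')$.

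Consider a data sequence with $(T_n,\hat\Sigma_n)\to(t,\Sigma)$, where $\Sigma_{jj}>0$ whenever $t_j>-\infty$. Passing to subsequences along which $\hat F_n$ converges, we obtain
\begin{equation}\label{eq:Lam}
\Lambda_n\to\Lambda(t,\Sigma):=\Pr(\zeta+t\le0),\qquad\zeta\sim N(0,\Sigma).
\end{equation}
Put $\ell_f(u,\Sigma)=\int f\circ\Lambda\,dQ_{u,\Sigma}$. Along the subsequence in the proof of Theorem \ref{thm:mix}, \eqref{eq:Lam} gives $Ef(\Lambda_n)\to E\ell_f(U,\Sigma)$. In the same way, $\ell_{n,f}(F_n)\to\ell_f(u,\Sigma)$ for any nonrandom $F_n$ with $(-\sqrt nE_{F_n}h,\Var_{F_n}(h))\to(u,\Sigma)\in\mathcal A$.

\textit{Step 2. The random distribution.} For $\Gamma\subseteq\mathcal X$, let $G(\Gamma)$ and $\hat G(\Gamma)$ be the population and sample frequencies of $\{M^s(\epsilon)=\Gamma\}$. Let $\hat\kappa(\cdot|\Gamma)$ be the empirical distribution of $X_i$ among the units with $M^s(\epsilon_i)=\Gamma$. If there are none, let it be any distribution on $\Gamma$. Define
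\[
\bar F_n=\sum_\Gamma G(\Gamma)\hat\kappa(\cdot|\Gamma)\in\mathcal C(s).
\]
Then
\[
-E_{\bar F_n}h_j=-E\bar h_j+\sum_\Gamma G(\Gamma)\sum_{x\in\Gamma}\hat\kappa(x|\Gamma)\Big(\max_\Gamma h_j-h_j(x)\Big).
\]
All the terms are nonnegative, and $U_{nj}/\sqrt n$ is the same expression with $\hat G$ in place of $G$. Since $\hat G(\Gamma)/G(\Gamma)\to1$ in probability whenever $G(\Gamma)>0$, we have
\[
-\sqrt nE_{\bar F_n}h_j=U_{nj}(1+o_p(1)),\qquad\bar F_n-\hat F_n=o_p(1).
\]
So $(-\sqrt nE_{\bar F_n}h,\Var_{\bar F_n}(h))$ converges weakly to $(U,\Sigma)$. Step 1 and the extended continuous mapping theorem give $E\ell_{n,f}(\bar F_n)\to E\ell_f(U,\Sigma)$. Since the initial subsequence was arbitrary, the first claim follows.

\textit{Step 3. Coverage.} The core is compact. In an almost sure representation, every limit point of $\bar F_n$ makes all the inequalities in $B$ bind. Under the additional condition, $B$ therefore has at most one element. If $B$ is empty, the limit of $\Lambda_n$ is one. If $B=\{j\}$, it is $\Phi((U_j-S_j)/\Omega_{jj}^{1/2})\ge\Phi(-S_j/\Omega_{jj}^{1/2})$, and the lower bound is uniform given $U$. The portmanteau theorem completes the proof.
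\end{proof}

\subsection{Proof of Theorem \ref{thm:gms}}

\begin{proof}
Put $D_n=U_n/(\sqrt n\delta_n)$, which has the form required in Lemma \ref{lem:dec}. Start from a subsequence that attains the limit superior of the rejection probability. Pass to a further subsequence along which $\Omega_n\to\Omega$ and $(S_n,D_n,\hat\Sigma_n,\bar\Sigma_n)$ converges weakly, and take an almost sure representation. The limit $S\sim N(0,\Omega)$ is independent of the limit $D$, and hence of $B=\{j:D_j\le1/2\}$.

If $j\notin B$, then $T_{nj}=S_{nj}-\sqrt n\delta_nD_{nj}\to-\infty$. For large $n$, inequality $j$ cannot cause a rejection.

If $j\in B$, then $T_{nj}/(\sqrt n\delta_n)\to-D_j\ge-1/2$, so $j\in\hat B$ for large $n$. Moreover, $U_{nj}/\sqrt n=\delta_nD_{nj}\to0$. By \eqref{eq:cov} and Assumption \ref{ass:null}(ii), $\hat\Sigma_{n,jl}\to\Omega_{jl}$ and $\Omega_{jj}\ge\underline\sigma^2$ for all $j,l\in B$.

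The critical value is nondecreasing in the set of inequalities, and a maximum of standard normal variables has no atoms. Hence
\[
\liminf_nc(\hat B,\hat\Sigma_n)\ge\liminf_nc(B,\hat\Sigma_n)\ge c(B,\Omega).
\]
Since $T_{nj}\le S_{nj}$, rejection for infinitely many $n$ implies
\[
B\ne\emptyset\quad\text{and}\quad\max_{j\in B}S_j/\Omega_{jj}^{1/2}\ge c(B,\Omega).
\]
Conditional on $B$, this event has probability at most $\alpha$. The reverse Fatou lemma gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

\begin{proof}
Let $j^*$ be the smallest maximizer of $S_{nj}/\sigma_j$ over $j\le J_0$. By the central limit theorem, $\Pr(S_{nj^*}>c\sigma_{j^*})\to\alpha^*(c)$.

(a) Make each unit a hub independently with probability $\delta_n$. A hub has $N_i=\{1,\dots,n\}$, and every other unit has $N_i=\{i\}$. For each $j\le J_0$, construct a sample $\bm X^{(j)}$ from the same shocks and hubs. Units that are not hubs follow $x^0$. Each hub follows $x^l$, with $l$ drawn independently and uniformly from $\{1,\dots,J_0\}\setminus\{j\}$. Then $\bm X^{(j)}$ is an i.i.d.\ sample from $F_j^{\delta_n}$, and its statistic $T_{nj}$ equals $S_{nj}$.

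Let the actual data be $\bm X^{(j^*)}$. This is a selection on the network, because hubs can compute $j^*$. We have
\[
\Pr\big(\varphi_n(\bm X^{(j^*)})=0,\ S_{nj^*}>c\sigma_{j^*}\big)
\le\sum_{j\le J_0}\Pr\big(\varphi_n(\bm X^{(j)})=0,\ S_{nj}>c\sigma_j\big)\to0.
\]
The rejection probability, averaged over sets of hubs, is thus at least $\alpha^*(c)-o(1)$. With probability tending to one there are at most $2n\delta_n$ hubs. Some fixed set of at most that many hubs therefore gives rejection probability at least $\alpha^*(c)-o(1)$. Its network has $\bar k\le1+2n\delta_n$.

(b) Units can ignore links at random, so we may assume $q=q_n\le1/2$. Let $B_{ir}$ be the link indicators. Use $\omega$ to draw $B_{ii}$ in the same way, so that all the $B_{ir}$ are i.i.d.\ Bernoulli$(q)$.

For distinct $j,l\le J_0$, let $\eta_r^{jl}$ be $\bar h_j(\epsilon_r)/\sigma_j-\bar h_l(\epsilon_r)/\sigma_l$, divided by its standard deviation. Put $Y_n^{jl}=n^{-1/2}\sum_r\eta_r^{jl}$, which is asymptotically standard normal. Define $t_n\sim\sqrt{\log n}$ by $1-\Phi(t_n)=n^{-1/2}$. Each unit $i$ independently draws a uniform ordered pair $(j,l)$. It follows $x^l$ if
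\[
\frac{\sum_rB_{ir}\eta_r^{jl}}{\sqrt{nq(1-q)}}>t_n,
\]
and follows $x^0$ otherwise.

Condition on the shocks, and let $P_n^{jl}$ be the probability of this inequality. Its left side has mean $a_nY_n^{jl}$, where $a_n=\sqrt{q/(1-q)}\le1$. Its variance is $1+O_p(n^{-1/2})$, and its summands are independent and $O((nq)^{-1/2})$.

We use Cram\'er's theorem in the form due to Feller (1943). If independent centered summands are bounded by $\beta$ and have total variance one, the probability that their sum exceeds $x\ge0$ is $(1-\Phi(x))(1+o(1))$, provided $\beta(1+x^3)\to0$. Together with Mills' ratio, this gives
\[
\sqrt n\,P_n^{jl}=\exp\{t_na_nY_n^{jl}+O_p(1)\}.
\]
In particular $P_n^{jl}\to0$ in probability. So a vanishing fraction of units departs from $x^0$. It follows that $\hat\Sigma_n\to\Sigma^0$, and that $T_{nl}\to-\infty$ for $l>J_0$.

Now let $l\le J_0$. Given the shocks, $U_{nl}$ is a sum of independent terms in $[0,2/\sqrt n]$. Its conditional mean is
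\[
\mu_{nl}=\frac{-Eh_l(x^l(\epsilon))+o_p(1)}{J_0(J_0-1)}\sum_{j\ne l}\sqrt n\,P_n^{jl},
\]
and its conditional variance is at most $2\mu_{nl}/\sqrt n$. We have $t_na_n\to\infty$, and $1/|Y_n^{jl}|=O_p(1)$. If $l=j^*$, all the $Y_n^{jl}$ are nonpositive, so $\mu_{nl}\to0$. If $l\ne j^*$, then $Y_n^{j^*l}\ge0$, so $\mu_{nl}\to\infty$. By the Markov and Chebyshev inequalities,
\[
T_{nj^*}-S_{nj^*}\to0\quad\text{and}\quad\max_{l\ne j^*}T_{nl}\to-\infty\quad\text{in probability}.
\]

Since $R$ uses the critical value $c$, the probability that $S_{nj^*}>c\sigma_{j^*}$ and $(T_n,\hat\Sigma_n)\notin R$ tends to zero. By Markov's inequality, the same probability conditional on the network is $o_p(1)$. The event $\{S_{nj^*}>c\sigma_{j^*}\}$ is independent of the network, and the claim follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor:dich}}

\begin{proof}
If $k_n=o(n)$, choose $\delta_n\to0$ of larger order than both $k_n/n$ and $n^{-1/2}$. Theorem \ref{thm:gms} controls the size of \eqref{eq:gms}. At a fixed $F$ where only inequality $j$ binds, $\hat B=\{j\}$ with probability tending to one. The test is then the one-sided $t$-test, and Le Cam's third lemma shows that it is efficient.

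Conversely, suppose $k_n\ge3\delta n$ along a subsequence, for some fixed $\delta\in(0,1)$. Let $\varphi_n$ be valid and efficient. Fix $j\le J_0$, and let $L_n$ be the likelihood ratio of the alternative with $t=1$ to i.i.d.\ sampling from $F_j^\delta$. Then $\log L_n=T_{nj}-\sigma_j^2/2+o_p(1)$. Put $\kappa=\exp(\sigma_jz_{1-\alpha}-\sigma_j^2/2)$ and $\varphi_n^*=\one\{L_n>\kappa\}$. We have
\[
E\big[|\varphi_n^*-\varphi_n|\,|L_n-\kappa|\big]=E[(\varphi_n^*-\varphi_n)L_n]-\kappa E[\varphi_n^*-\varphi_n].
\]
The first term on the right tends to zero by efficiency. Also $E\varphi_n^*\to\alpha\ge\limsup_nE\varphi_n$. The left side therefore tends to zero. Since $L_n$ has a continuous limit law, $\varphi_n-\varphi_n^*\to0$ in probability.

Hence $\varphi_n$ uses the critical value $z_{1-\alpha}$ at resolution $\delta$. By Theorem \ref{thm:conv}(a), its size along the subsequence is asymptotically at least $\alpha^*(z_{1-\alpha})$. This exceeds $\alpha$ because $\Omega_0$ is nonsingular, a contradiction.
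\end{proof}

\section{Proofs in Section \ref{sec:app}}

\begin{proof}[Proof of Proposition \ref{prop:endo}]
The network entered the proofs of these results only through \eqref{eq:fact}. It suffices to show that its left side tends to zero when $\bar k=o(n\delta_n)$.

Use the construction in the proof of Lemma \ref{lem:dec}, and condition on $(I,v,\omega)$. Carry out the inspections of the units in $I$ one after another, reusing values already seen. Let $O$ be the set of inspected shocks. The record of the inspections determines $H$, and unconditionally $E|O|\le pn\bar k$.

Replace the shocks in $O$ by independent copies $\epsilon_r'$, and let $\tilde S_n$ be the resulting version of $S_n$. Given the record, the uninspected shocks and the copies are i.i.d.\ with law $G^s$. So $\tilde S_n$ has the law of $S_n$ and is independent of $H$.

With $g=t'(\bar h-E\bar h)$, we have
\[
t'(S_n-\tilde S_n)=n^{-1/2}\sum_{r\in O}\big(g(\epsilon_r)-g(\epsilon_r')\big).
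\]
Taken in the order of inspection, this sum is a stopped martingale. Its second moment is $2\Var(g)E|O|/n=O(\bar k/(n\delta_n))$, which tends to zero. Therefore
\[
E[He^{\ii t'S_n}]=EH\cdot Ee^{\ii t'S_n}+o(1)=e^{-t'\Omega_nt/2}EH+o(1).\qedhere
\]
\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Andrews, D. W. K. and P. Guggenberger (2009). Validity of subsampling and ``plug-in asymptotic'' inference for parameters defined by moment inequalities. \emph{Econometric Theory} 25.
\item Andrews, D. W. K. and S. Kwon (2024). Misspecified moment inequality models: Inference and diagnostics. \emph{Review of Economic Studies} 91.
\item Andrews, D. W. K. and G. Soares (2010). Inference for parameters defined by moment inequalities using generalized moment selection. \emph{Econometrica} 78.
\item Beresteanu, A., I. Molchanov and F. Molinari (2011). Sharp identification regions in models with convex moment predictions. \emph{Econometrica} 79.
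\item Boppana, R. (1997). The average sensitivity of bounded-depth circuits. \emph{Information Processing Letters} 63.
\item Ciliberto, F. and E. Tamer (2009). Market structure and multiple equilibria in airline markets. \emph{Econometrica} 77.
\item Cox, G. and X. Shi (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. \emph{Review of Economic Studies} 90.
\item Epstein, L., H. Kaido and K. Seo (2016). Robust confidence regions for incomplete models. \emph{Econometrica} 84.
\item Feller, W. (1943). Generalization of a probability limit theorem of Cram\'er. \emph{Transactions of the American Mathematical Society} 54.
\item Galichon, A. and M. Henry (2011). Set identification in models with multiple equilibria. \emph{Review of Economic Studies} 78.
\item Giacomini, R. and T. Kitagawa (2021). Robust Bayesian inference for set-identified models. \emph{Econometrica} 89.
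\item Kaido, H. and Y. Zhang (2019). Robust likelihood ratio tests for incomplete economic models. arXiv:1910.04610.
\item Kane, D. (2014). The average sensitivity of an intersection of half spaces. \emph{Proceedings of the 46th ACM Symposium on Theory of Computing}.
\item Kitagawa, T., J. L. Montiel Olea, J. Payne and A. Velez (2020). Posterior distribution of nondifferentiable functions. \emph{Journal of Econometrics} 217.
\item Kline, B. and E. Tamer (2016). Bayesian inference in a class of partially identified models. \emph{Quantitative Economics} 7.
\item Kojevnikov, D., V. Marmer and K. Song (2021). Limit theorems for network dependent random variables. \emph{Journal of Econometrics} 222.
\item Li, L. and M. Henry (2022). Finite sample inference in incomplete models. arXiv:2204.00473.
\item Liao, M. (2024). Robust Bayesian method for refutable models. arXiv:2401.04512.
\item Manski, C. (1990). Nonparametric bounds on treatment effects. \emph{American Economic Review} 80.
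\item Masten, M. and A. Poirier (2021). Salvaging falsified instrumental variable models. \emph{Econometrica} 89.
\item Pearl, J. (1995). On the testability of causal models with latent and instrumental variables. \emph{Proceedings of the 11th Conference on Uncertainty in Artificial Intelligence}.
\item Romano, J., A. Shaikh and M. Wolf (2014). A practical two-step method for testing moment inequalities. \emph{Econometrica} 82.
\item Tamer, E. and C. D. Walker (2026). Nonparametric Bayesian inference for partially identified discrete response models. arXiv:2608.25814.
\item Tikhomirov, A. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory of Probability and Its Applications} 25.
\end{list}}

\end{document}
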